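\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{{\mathbb R}}
\newcommand\EE{{\mathbb E}}
\newcommand\cK{{\mathcal K}}
\newcommand\co{{\mathsf c}}
\newcommand\si{{\mathsf s}}
\newcommand\hQ{\widehat Q}
\newcommand\re{\operatorname{Re}}

\begin{document}
\title[Domains of attraction]
{Domains of attraction of the self-similar solutions to the homogeneous Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which solutions to the homogeneous Boltzmann equation for Maxwellian molecules, with or without angular cutoff, become self-similar in large time. Let $\alpha$ be the supremum of the orders $p\le2$ of the finite moments of the initial datum, assumed larger than the order of the angular singularity. After rescaling, the solution always approaches the Bobylev--Cercignani profile of index $\alpha$, a Maxwellian if $\alpha=2$, along a sequence of times. It has a nondegenerate limit as $t\to\infty$ if and only if $\alpha=2$ or the initial mass outside the ball of radius $R$ is $R^{-\alpha+o(1)}$. Neither isotropy nor regular variation is needed.
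\end{abstract}
\maketitle

\section{Introduction}

We study the large time behavior of probability measures $F_t$ on $\RR^3$ which solve the homogeneous Boltzmann equation for Maxwellian molecules,
\begin{equation}\label{bol}
\partial_tf(v)=\int_{\RR^3}\int_{\mathbb S^2}b(\cos\theta)\{f(v_*')f(v')-f(v_*)f(v)\}\,d\sigma dv_*,\qquad f|_{t=0}=F_0 .
\end{equation}
Here $v',v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma$, and $\theta$ is the angle between $\sigma$ and $v-v_*$. The kernel $b\ge0$ is supported in $0<\theta\le\pi/2$ and is not zero almost everywhere. We write
\[
\co=\cos\tfrac\theta2,\qquad \si=\sin\tfrac\theta2,\qquad \int g\,db=\int_{\mathbb S^2}g\,b(\cos\theta)\,d\sigma,
\]
and our only assumption on $b$ is
\begin{equation}\label{sing}
\int\si^{\alpha_0}db<\infty\quad\mbox{for some }\alpha_0\in(0,2).
\end{equation}
If $b\sim\theta^{-2-2\nu}$ with $0<\nu<1$, any $\alpha_0\in(2\nu,2)$ will do. With angular cutoff, $\alpha_0$ is arbitrarily small.

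By Bobylev's formula, $\varphi(t,\xi)=\int e^{-iv\cdot\xi}dF_t(v)$ satisfies
\begin{equation}\label{four}
\partial_t\varphi=\hQ(\varphi):=\int\{\varphi(\xi^+)\varphi(\xi^-)-\varphi(\xi)\}\,db,\qquad \xi^\pm=\frac{\xi\pm|\xi|\sigma}2,
\end{equation}
where now $\cos\theta=\sigma\cdot\xi/|\xi|$, so that $|\xi^+|=\co|\xi|$ and $|\xi^-|=\si|\xi|$. Put
\[
\lambda(p)=\int(\co^p+\si^p-1)\,db,\qquad p\ge\alpha_0 .
\]
This function is strictly decreasing, smooth for $p>\alpha_0$, and zero at $p=2$. Let $\cK^\beta$ be the set of characteristic functions with $\|1-\varphi\|_\beta=\sup_\xi|1-\varphi(\xi)|/|\xi|^\beta<\infty$. By Cannone--Karch \cite{CK} and Morimoto \cite{Mo}, for $\beta\in(\alpha_0,2)$ and $\varphi_0\in\cK^\beta$, equation \eqref{four} has a unique classical solution in $C([0,\infty),\cK^\beta)$, and
\begin{equation}\label{env}
|1-\varphi(t,\xi)|\le\Theta(t,|\xi|),\qquad \Theta(t,r):=\|1-\varphi_0\|_\beta\,e^{\lambda(\beta)t}r^\beta .
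\end{equation}
Define the moment index of the datum by
\[
\alpha=\sup\Big\{p\in[0,2]\,;\ \int|v|^pdF_0<\infty\Big\}.
\]
Throughout the paper we assume that
\begin{equation}\label{data}
F_0\mbox{ is not a Dirac mass},\qquad\alpha>\alpha_0,\qquad\int v\,dF_0=0\ \mbox{ if }\alpha>1 .
\end{equation}
The last condition is a choice of Galilean frame. Under \eqref{data}, $\varphi_0\in\cK^\beta$ for all $\beta\in(\alpha_0,\alpha)$, and the solution does not depend on $\beta$.

When the energy is finite, $F_t$ tends to a Maxwellian \cite{Ta}. When it is infinite, the mass escapes to infinity (see \cite{CGR} for the cutoff case), and one asks for the shape of the solution after rescaling. Bobylev--Cercignani \cite{BC} discovered the self-similar solutions
\[
\Phi_\alpha(e^{\mu t}\xi),\qquad \mu=\lambda(\alpha)/\alpha,\qquad \Phi_\alpha(\xi)=1-|\xi|^\alpha+o(|\xi|^\alpha).
\]
Here $\Phi_\alpha$ is the Fourier transform of an isotropic probability measure $M_\alpha$, and $\Phi_2=e^{-|\xi|^2}$. Convergence to these solutions was proved in \cite{BC} and \cite{CK} for data satisfying
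\begin{equation}\label{old}
\varphi_0(\xi)=1-K|\xi|^\alpha+o(|\xi|^\alpha),\qquad K>0,
\end{equation}
or a stronger condition. Morimoto--Yang--Zhao \cite{MYZ} obtained convergence in Sobolev spaces under further hypotheses. For related models, see \cite{BCG,BL} and the work of Bassetti--Ladelli--Matthes \cite{BLM}, which allows anisotropic data for inelastic collisions with cutoff. These results are sufficient conditions, and they require a tail which is an exact power. To our knowledge it has remained open which data are attracted by $M_\alpha$, and whether other limits occur under other scalings. We answer both questions.

Our starting point is the idea behind the moment classification of Morimoto--Wang--Yang \cite{MWY}. The moments are measured exactly, for every order including $p=1$, by a weighted integral of the \emph{real} part of $1-\varphi_0$, while the imaginary part needs only the rough bound \eqref{env}. Let $u(r)$ be the mean of $1-\re\varphi_0$ over the sphere $|\xi|=r$, that is,
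\[
u(r)=\int k(r|v|)\,dF_0(v),\qquad k(x)=1-\frac{\sin x}x\asymp\min\{1,x^2\}.
\]
The identity used in \cite{MWY} reads
\begin{equation}\label{key}
\int_{\RR^3}\frac{1-\re\varphi_0}{|\xi|^{3+p}}\,d\xi=4\pi\int_0^\infty\frac{u(r)}{r^{1+p}}\,dr=C_p\int|v|^pdF_0,\qquad0<p<2,
\end{equation}
with $0<C_p<\infty$. We will show that the positive function $u$ alone decides the large time behavior. First we relate it to the condition
\begin{equation}\label{tail}
\alpha=2\qquad\mbox{or}\qquad\lim_{R\to\infty}\frac{\log F_0(\{|v|>R\})}{\log R}=-\alpha .
\end{equation}

\begin{lemm}\label{class}
We have $\liminf_{r\to0}\log u(r)/\log r=\alpha$. The limit exists if and only if \eqref{tail} holds.
\end{lemm}

\begin{proof}
For $\beta\in(\alpha_0,\alpha)$ we have $u(r)\le\|1-\varphi_0\|_\beta r^\beta$, so the lower limit is at least $\alpha$. Also $u(r)\gtrsim\min\{1,r^2\}$, which settles the case $\alpha=2$.

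Let $\alpha<2$. If the lower limit were larger than $\alpha$, then \eqref{key} would be finite for some $p>\alpha$, which is impossible. Put $T(R)=F_0(\{|v|>R\})$. Since $u(r)\gtrsim T(1/r)$, condition \eqref{tail} implies that the limit exists.

If \eqref{tail} fails, then, because $T(R)\lesssim R^{-\beta}$ for all $\beta<\alpha$, there are $\delta>0$ and $R_j\to\infty$ with $T(R_j)\le R_j^{-\alpha-\delta}$. Take $0<\eta<\delta/\alpha$, then $\beta<\alpha$ with $\beta>\alpha-(2-\alpha)\eta$, and put $r_j=R_j^{-1-\eta}$. We get
\[
u(r_j)\lesssim r_j^2R_j^{2-\beta}+T(R_j)\le r_j^{(\beta+2\eta)/(1+\eta)}+r_j^{(\alpha+\delta)/(1+\eta)} .
\]
Both exponents exceed $\alpha$, so the limit does not exist.
\end{proof}

The correct scale is given by the linear equation
\begin{equation}\label{lin}
\partial_tU=LU:=\int\{U(t,\co r)+U(t,\si r)-U(t,r)\}\,db,\qquad U(0,r)=u(r),
\end{equation}
whose solution is written in \eqref{rep} below. For large $t$, let $r(t)$ be the smallest $r>0$ with $U(t,r)=1$. Let $V_t$ be a random vector with law $F_t$. Our main result is the following.

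\begin{theo}\label{main}
Assume \eqref{sing} and \eqref{data}. There is a sequence $t_j\to\infty$ along which $r(t_j)V_{t_j}$ converges in law to $M_\alpha$. Moreover, the following are equivalent.
\begin{itemize}
\item[(a)] For some $\rho(t)>0$ and $z(t)\in\RR^3$, the law of $\rho(t)V_t+z(t)$ converges weakly, as $t\to\infty$, to a probability measure which is not a Dirac mass.
\item[(b)] $r(t)V_t$ converges in law to $M_\alpha$ as $t\to\infty$.
\item[(c)] $F_0$ satisfies \eqref{tail}.
\end{itemize}
In this case $r(t)=e^{-\mu t+o(t)}$, and the limit in {\rm(a)} is $M_\alpha$ up to a dilation and a translation.
\end{theo}

\begin{rema}\rm
The domains of attraction are much larger than those of the stable laws in the central limit theorem. For a unit vector $e$, the St.~Petersburg law $\sum_{n\ge1}2^{-n}\delta_{2^ne}$ belongs to no classical domain of attraction, but here it is attracted by the isotropic profile $M_1$. Every datum with finite moments of all orders $p<2$ is attracted by a Maxwellian. On the other hand, if $\alpha<2$ and $F_0$ has masses proportional to $R_n^{-\alpha}$ at the points $\pm R_ne$, with $R_n=\exp(2^n)$, then no rescaling gives a nondegenerate limit.
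\end{rema}

\begin{rema}\label{scale}\rm
Under \eqref{old}, formula \eqref{rep} gives $r(t)^{-\alpha}\sim Ke^{\lambda(\alpha)t}$, and we recover the convergence results of \cite{BC,CK}. If $F_0(\{|v|>R\})\sim KR^{-2}$, it gives $r(t)^{-2}\sim K|\lambda'(2)|t/3$, so the temperature of the limiting Maxwellian grows linearly. We do not treat data with $\alpha\le\alpha_0$, and we give no rate of convergence.
\end{rema}

Theorem \ref{main} will be deduced from the next statement in the Fourier space.

\begin{theo}\label{fourier}
Assume \eqref{sing} and \eqref{data}. Let $t_j\to\infty$ and $r_j>0$.
\begin{itemize}
\item[(i)] If $U(t_j,r_j)=1$ and $t_j^{-1}\log r_j\to-\mu$, then $U(t_j,xr_j)\to x^\alpha$ for all $x>0$, and $\varphi(t_j,r_j\xi)\to\Phi_\alpha(\xi)$ locally uniformly.
\item[(ii)] There is $\varepsilon_0>0$, depending only on $b$ and $F_0$, such that if $r_j\le e^{-(\mu-\varepsilon_0)t_j}$ and $U(t_j,r_j)\to0$, then $\varphi(t_j,r_j\xi)\to1$ locally uniformly.
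\end{itemize}
\end{theo}

Without angular cutoff the convergence is strong.

\begin{coro}\label{strong}
Assume \eqref{sing}, \eqref{data}, \eqref{tail}, and $b(\cos\theta)\gtrsim\theta^{-2-2\nu}$ near $\theta=0$ for some $\nu>0$. Then $r(t)V_t$ has a density for large $t$, which converges to that of $M_\alpha$ in $L^1(\RR^3)\cap H^m(\RR^3)$ for every $m$.
\end{coro}

Several ideas come from elsewhere. In the variable $-\log|\xi|$, equation \eqref{four} resembles the KPP equation, and \eqref{tail} is the counterpart of Bramson's criterion \cite{Br} for convergence to a supercritical travelling wave. The correction of a linear solution by its square is also familiar in that theory. However, $\varphi$ is complex valued and obeys no maximum principle. We use instead the Lipschitz property of the gain term from \cite{BCG}, and the splitting of $b$ from \cite{TV,Mo}. Lemma \ref{grad}, which replaces regular variation, is an analogue for jump processes of Hamilton's gradient estimate \cite{Ha}. The damping used for Corollary \ref{strong} is the one behind the smoothing results of \cite{ADVW,MY}.

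The next section proves Theorem \ref{fourier}, and then Theorem \ref{main} and Corollary \ref{strong}.

\section{Proof of Theorem \ref{fourier}}

In this section $\beta\in(\alpha_0,\alpha)$, and $\Theta$ is the corresponding function in \eqref{env}. Functions of $r$ are identified with radial functions of $\xi$, and $g^\pm$ stands for $g(\xi^\pm)$.

Choose $\theta_n\downarrow0$ such that $b_n=b\,{\bf1}_{\theta>\theta_n}$ is nonzero for all $n\ge1$, and put $\gamma_n=\int db_n<\infty$. Define $\hQ_n$, $\lambda_n$ and $L_ng=\int(g^++g^--g)\,db_n$ with $b_n$ in place of $b$. We write $o_n$ for numbers which tend to $0$ as $n\to\infty$ and do not depend on $(t,\xi)$.

The integral in \eqref{four} is understood as $\lim_n\hQ_n(\varphi)$, and
\begin{equation}\label{rem}
|\hQ(\varphi)-\hQ_n(\varphi)|\le o_n\Theta .
\end{equation}
Indeed, as shown in \cite{Mo}, the mean of $\varphi^+\varphi^--\varphi$ over the azimuth of $\sigma$ is $O(\si^\beta\Theta)$. To see this, note that $|1-\varphi^-|\le\si^\beta\Theta$, and use
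\begin{align*}
|\varphi(x+y)+\varphi(x-y)-2\varphi(x)|&\le2(1-\re\varphi(y)),\\
|\varphi(x+y)-\varphi(x)|&\le|1-\varphi(y)|+2\sqrt{(1-\re\varphi(x))(1-\re\varphi(y))}
\end{align*}
with $x=\co^2\xi$, taking $y=\xi^+-x$ in the first line and $y=\si^2\xi$ in the second.

Let ${\rm P}_l$ be the Legendre polynomials. For $|x|<1$ we have $q(x):=\sup_{l\ge1}|{\rm P}_l(x)|<1$. Put
\[
\kappa=\int\si^2(1-q(\si))\,db_1>0 .
\]
For $\alpha_0<p\le2$ we have $\lambda_n(p)\le\lambda(p)$. Also, since $1-\co^p\le\si^2$ and $1-\si^p\le\co^2$,
\begin{equation}\label{gap}
2\lambda_n(p)-\lambda_n(2p)=\int\{1-(1-\co^p)^2-(1-\si^p)^2\}\,db_n\ge\int2\co^2\si^2db_n\ge\kappa ,
\end{equation}
and the same bound holds for $\lambda$.

Because $|\xi^\pm|\le|\xi|$, the semigroup $e^{tL_n}$ acts on bounded functions on each ball, and it preserves positivity. Since $L_nr^p=\lambda_n(p)r^p$,
\begin{equation}\label{pow}
e^{hL_n}\Theta(t)\le\Theta(t+h),\qquad e^{hL_n}\Theta(t)^2\le e^{-\kappa h}\Theta(t+h)^2 .
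\end{equation}
Suppose that $|f_i|\le1$ and $\partial_tf_i=\hQ_n(f_i)+S_i$ for $i=1,2$. Then $|f_1^+f_1^--f_2^+f_2^-|\le|f_1-f_2|^++|f_1-f_2|^-$, and iteration of Duhamel's formula gives
\begin{equation}\label{comp}
|f_1-f_2|(t)\le e^{(t-t_0)L_n}|f_1-f_2|(t_0)+\int_{t_0}^te^{(t-\tau)L_n}|S_1-S_2|(\tau)\,d\tau .
\end{equation}

The imaginary part and the anisotropy are handled by the following lemma, in the $L^2$ version of the integral norm of \cite{MWY}:
\[
\|g\|^2=\int_{\RR^3}|g(\xi)|^2|\xi|^{-3-2\beta}d\xi .
\]

\begin{lemm}\label{aniso}
We have $\|e^{tL_n}g\|\le e^{\lambda(\beta)t}\|g\|$. If $g$ has mean zero on every sphere centered at the origin, then $\|e^{tL_n}g\|\le e^{(\lambda(\beta)-\kappa)t}\|g\|$.
\end{lemm}

\begin{proof}
For fixed $\theta$, let $T^\pm g$ be the mean of $g^\pm$ over the azimuth. The operator $T^+$ is the dilation by $\co$ composed with a mean over circles on the sphere. By the Funk--Hecke formula, this mean multiplies spherical harmonics of degree $l$ by ${\rm P}_l(\co)$. The same holds for $T^-$ with $\si$. Hence $T^+$ and $T^-$ have norms at most $\co^\beta$ and $\si^\beta$. Both preserve the functions with zero spherical means, and on these $T^-$ has norm at most $\si^\beta q(\si)$. Now use $L_n=\int(T^++T^-)\,db_n-\gamma_n$ and $\si^\beta\ge\si^2$.
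\end{proof}

\subsection{The profile}
We recall a construction of $\Phi_\alpha$, by the contraction method of \cite{Ro}, which gives the bounds we need.

\begin{lemm}\label{prof}
There is a random variable $W\ge0$ with $\EE W=1$ and $\EE W^2<\infty$ such that $\Lambda(z)=\EE e^{-zW}$ satisfies
\begin{equation}\label{Leq}
\lambda(\alpha)z\Lambda'(z)=\int\{\Lambda(\co^\alpha z)\Lambda(\si^\alpha z)-\Lambda(z)\}\,db,\qquad z\ge0 .
\end{equation}
\end{lemm}

\begin{proof}
Let $\tau$ be exponential with rate $\gamma_n$, let $\theta$ have law $db_n/\gamma_n$, and let $W',W''$ be copies of $W$, all independent. Map the law of $W$ to that of $e^{-\lambda_n(\alpha)\tau}(\co^\alpha W'+\si^\alpha W'')$. This map preserves the nonnegative laws with mean $1$ and finite variance. On them it multiplies the squared quadratic Wasserstein distance by at most $(\gamma_n+\lambda_n(2\alpha))/(\gamma_n+2\lambda_n(\alpha))$, which is less than $1$ by \eqref{gap}.

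The Laplace transform of the fixed point $W_n$ solves \eqref{Leq} with $b_n$ and $\lambda_n$, and
\[
\EE W_n^2=\frac{2\int\co^\alpha\si^\alpha db_n}{2\lambda_n(\alpha)-\lambda_n(2\alpha)}\le\frac2\kappa\int\si^\alpha db .
\]
So a subsequence converges in law to some $W$ with mean $1$ and finite variance. The Laplace transforms and their first derivatives converge. The integrands in \eqref{Leq} are bounded by $2\si^\alpha z$, and we may pass to the limit.
\end{proof}

We put $\Phi_\alpha(\xi)=\Lambda(|\xi|^\alpha)$. This is a mixture of isotropic stable characteristic functions, and \eqref{Leq} says that $\hQ(\Phi_\alpha)=\mu\,\xi\cdot\nabla\Phi_\alpha$. For $\alpha=2$ we have $W=1$. Remark \ref{scale}, applied with the profile of \cite{BC,CK} as datum, shows that the two profiles agree. Note that
\begin{equation}\label{Lb}
0<\Lambda\le1,\qquad\Lambda(0)=1,\qquad\Lambda'(0)=-1,\qquad|\Lambda'|\le1,\qquad|\Lambda''|\le\EE W^2 .
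\end{equation}

\subsection{The linear equation}
For $p\in(\alpha_0,2]$, define a measure $\Pi_p$ on $(0,\infty)$ by
\[
\int f\,d\Pi_p=\int\{\co^pf(-\log\co)+\si^pf(-\log\si)\}\,db .
\]
Let $Y^p$ be the subordinator with no drift and L\'evy measure $\Pi_p$. Then
\begin{equation}\label{lap}
\EE e^{(p-p')Y_t^p}=e^{(\lambda(p')-\lambda(p))t},\qquad p'\ge\alpha_0 .
\end{equation}
Thus the measure $m_t(dy)=e^{\lambda(p)t+py}\,\mathbb P(Y_t^p\in dy)$ has Laplace transform $e^{\lambda(\cdot)t}$ and does not depend on $p$. We set
\begin{equation}\label{rep}
U(t,r)=\int u(re^{-y})\,m_t(dy)=e^{\lambda(p)t}r^p\,\EE g_p(re^{-Y_t^p}),\qquad g_p(x)=\frac{u(x)}{x^p}.
\end{equation}
There is an absolute constant $C_0\ge1$ with $|xk'(x)|\le C_0k(x)$ and $k(x')\le C_0k(x)$ for $x'\le x$. Since $U(t,\cdot)$ is a positive mixture of dilates of $k$,
\begin{equation}\label{Ub}
0<U\le\Theta,\qquad|r\partial_rU|\le C_0U,\qquad U(t,r')\le C_0U(t,r)\quad(0<r'\le r).
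\end{equation}
As a function of $\log x$, $g_\beta$ is $C^1$ and bounded with its derivative. Dynkin's formula, applied to \eqref{rep} with $p=\beta$, shows that $U$ solves \eqref{lin}.

By \eqref{Ub}, $|U^+-U|\le C\si^2U$ and $U^-\le\si^\beta\Theta$. Together with \eqref{Lb}, this gives
\begin{equation}\label{rem2}
|(L-L_n)U|+|(\hQ-\hQ_n)(\Lambda(U))|\le o_n\Theta,\qquad|(L-L_n)U^2|\le o_n\Theta^2 .
\end{equation}
Also $U(t,0+)=0$, while $\liminf_{r\to\infty}U(t,r)\gtrsim m_t([0,\infty))\ge e^{\lambda(\beta)t}$. Hence $r(t)$ is well defined for large $t$.

We measure how far $U$ is from being homogeneous of degree $\alpha$ by
\[
D(t,r)=\int\big\{|U^+-\co^\alpha U|+|U^--\si^\alpha U|\big\}\,db .
\]
The next lemma says that $D/U$ is small wherever $U$ is not exponentially smaller than $\Theta$.

\begin{lemm}\label{grad}
For each $\eta_1>0$ there are $K\ge1$ and $\beta_1\in(\alpha_0,\alpha)$ such that, for all $\beta\in[\beta_1,\alpha)$ and $t,r>0$,
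\[
D\le\eta_1U+\frac Kt\,U\log\frac\Theta U .
\]
\end{lemm}

\begin{proof}
Since $|U^+-\co^\alpha U|\le C\si^2U$, we can fix $\theta_*\in(0,\pi/2)$ such that
\[
\int_{\theta<\theta_*}|U^+-\co^\alpha U|\,db\le\eta_1U/3 .
\]
Let $A=[-\log\cos(\theta_*/2),\infty)$. It contains all values of $-\log\si$, and
\[
\Pi_\beta(A)\le N_*:=\int_{\theta\ge\theta_*}db+\int\si^{\alpha_0}db .
\]
Put $Y=Y^\beta$ and $g=g_\beta/\|1-\varphi_0\|_\beta$, so that $0<g\le1$. Fix $t,r$, and let
\[
G(x)=\EE g(xe^{-Y_t})=\frac{U(t,x)}{\Theta(t,x)},\qquad\omega(y)=\frac{G(re^{-y})}{G(r)} .
\]
For $h\in(0,1]$, set $f=h\,{\bf1}_A\operatorname{sign}(\omega-1)$, and let $N=\sum_{\tau\le t}f(\Delta Y_\tau)$ be the sum over the jumps of $Y$. The Mecke formula and the exponential formula for Poisson processes \cite{LP} give
\[
\EE[N\,g(re^{-Y_t})]=t\,G(r)\int f\omega\,d\Pi_\beta,\qquad\EE e^N=\exp\Big(t\int(e^f-1)\,d\Pi_\beta\Big).
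\]
Apply Jensen's inequality under the probability with density $g(re^{-Y_t})/G(r)$. As $g\le1$, we obtain
\[
t\int f\omega\,d\Pi_\beta\le\log\frac{\EE e^N}{G(r)}=t\int(e^f-1)\,d\Pi_\beta+\log\frac\Theta U .
\]
Subtract $t\int f\,d\Pi_\beta$ and use $e^f-1-f\le f^2$. This yields
\[
\int_A|\omega-1|\,d\Pi_\beta\le hN_*+\frac1{ht}\log\frac\Theta U .
\]
By the definition of $\Pi_\beta$, the left side equals
\[
\frac1U\Big(\int_{\theta\ge\theta_*}|U^+-\co^\beta U|\,db+\int|U^--\si^\beta U|\,db\Big).
\]
Replacing $\beta$ by $\alpha$ here changes it by at most $\lambda(\beta)-\lambda(\alpha)$. It remains to choose $h$ with $hN_*\le\eta_1/3$, then $K=1/h$, and $\beta_1$ with $\lambda(\beta_1)-\lambda(\alpha)\le\eta_1/3$.
\end{proof}

\subsection{Comparison with the profile}
We now show that $\Psi=\Lambda(U)$ approximates $\varphi$.

\begin{lemm}\label{approx}
For each $\eta\in(0,1]$ there is $\varepsilon>0$ with the following property. If $t_j\to\infty$ and $0<r_j\le e^{-(\mu-\varepsilon)t_j}$, then
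\[
\big(|\varphi-\Psi|-\eta U^2\big)_+(t_j,r_j\xi)\longrightarrow0\quad\mbox{in }L^2_{\rm loc}(\RR^3_\xi).
\]
\end{lemm}

\begin{proof}
\emph{Step 1: two pointwise estimates.} Put $d^+=U^+-\co^\alpha U$, $d^-=U^--\si^\alpha U$ and $S=\partial_t\Psi-\hQ(\Psi)$. By \eqref{lin}, and \eqref{Leq} at $z=U$,
\[
S=\int\Big\{\Lambda'(U)(d^++d^-)-\Lambda(U^+)\Lambda(U^-)+\Lambda(\co^\alpha U)\Lambda(\si^\alpha U)\Big\}\,db .
\]
By \eqref{Lb}, $\Lambda'(U)=-1+O(U)$, and the gradient of $\Lambda(x)\Lambda(y)$ is $(-1,-1)+O(U)$ on $[0,C_0U]^2$. So the terms linear in $d^\pm$ cancel up to $O(U)(|d^+|+|d^-|)$. Next,
\begin{align*}
(\partial_t-L)U^2&=(2\lambda(\alpha)-\lambda(2\alpha))U^2\\
&\quad+\int\big\{d^+(2U-U^+-\co^\alpha U)+d^-(2U-U^--\si^\alpha U)\big\}\,db .
\end{align*}
Using \eqref{gap} and \eqref{Ub}, we find $C_1$, depending only on $C_0$ and $\EE W^2$, such that
\begin{equation}\label{res}
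|S|\le C_1UD,\qquad(\partial_t-L)U^2\ge\kappa U^2-C_1UD .
\end{equation}

\emph{Step 2: the parameters.} Let $\eta_1=\eta\kappa/(4C_1)$, and take $K,\beta_1$ from Lemma \ref{grad}. Choose $0<\delta<\kappa/4$ with $6K\delta\le\eta_1$. Since $\lambda(\alpha)=\alpha\mu$, we can choose $\beta\in[\beta_1,\alpha)$ and $\varepsilon>0$ with $\lambda(\beta)-\beta(\mu-\varepsilon)\le\delta$. Then
\begin{equation}\label{target}
e^{\lambda(\beta)t}r^\beta\le e^{\delta t}\quad\mbox{for }r\le e^{-(\mu-\varepsilon)t}.
\end{equation}
Fix $t\ge2K$. Lemma \ref{grad} and the inequality $\log x\le3\delta t+xe^{-3\delta t}$ give
\begin{equation}\label{Db}
D(\tau,r)\le2\eta_1U(\tau,r)+e^{-3\delta t}\Theta(\tau,r),\qquad t/2\le\tau\le t,\ r>0 .
\end{equation}
Put $J=\eta U^2+(2C_1/\kappa)e^{-3\delta t}\Theta^2$, regarded as a function of $(\tau,r)$. By \eqref{gap}, $(\partial_\tau-L)\Theta^2\ge\kappa\Theta^2$. Hence, by \eqref{res}, \eqref{Db} and $U\le\Theta$,
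\begin{equation}\label{super}
(\partial_\tau-L)J-|S|\ge\eta\kappa U^2+2C_1e^{-3\delta t}\Theta^2-2C_1UD\ge0\quad\mbox{on }[t/2,t].
\end{equation}

\emph{Step 3: the interval $[0,t/2]$.} Let $w=1-\varphi$. By \eqref{rem} and \eqref{rem2},
\[
(\partial_\tau-L_n)(w-U)=-\int w^+w^-db_n+O(o_n\Theta).
\]
By \eqref{env}, the integral is at most $\Theta^2\int\si^{\alpha_0}db$ in modulus. Moreover $|\Psi-1+U|\le CU^2\le C\Theta^2$. Duhamel's formula and \eqref{pow} give
\[
|\varphi-\Psi|(t/2)\le|e^{tL_n/2}(w(0)-u)|+C\Theta(t/2)^2+o_nt\,\Theta(t/2),
\]
where $C$ does not depend on $n$ or $t$.

\emph{Step 4: the interval $[t/2,t]$.} Apply \eqref{comp} to $\varphi$ and $\Psi$. By \eqref{rem} and \eqref{rem2}, the sources differ by at most $|S|+o_n\Theta$. By \eqref{super} and \eqref{rem2}, $|S|\le(\partial_\tau-L_n)J+o_n\Theta^2$. Since $J\ge0$, Step 3 and \eqref{pow} give
\[
|\varphi-\Psi|(t)\le J(t)+Ce^{-\kappa t/2}\Theta(t)^2+o_nt\,(\Theta+\Theta^2)(t)+Z_n,
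\]
where $Z_n=e^{tL_n/2}|e^{tL_n/2}(w(0)-u)|$.

The function $w(0)-u$ has zero spherical means, because the imaginary part of $w(0)$ is odd. Its norm is finite, because it is bounded and is $O(|\xi|^{\beta'})$ for some $\beta'\in(\beta,\alpha)$. By Lemma \ref{aniso}, $\|Z_n\|\le Ce^{(\lambda(\beta)-\kappa/2)t}$. Letting $n\to\infty$ and using Fatou's lemma, we find $Z=Z(t,\cdot)\ge0$ with
\[
|\varphi-\Psi|(t)\le\eta U(t)^2+C(e^{-3\delta t}+e^{-\kappa t/2})\Theta(t)^2+Z,\qquad\|Z\|\le Ce^{(\lambda(\beta)-\kappa/2)t}.
\]
Evaluate this at $(t_j,r_j\xi)$ with $|\xi|\le R$. By \eqref{target}, the middle term is at most $C_R(e^{-\delta t_j}+e^{(2\delta-\kappa/2)t_j})$, and
\[
\|Z(t_j,r_j\cdot)\|_{L^2(|\xi|\le R)}\le C_Rr_j^\beta\|Z(t_j,\cdot)\|\le C_Re^{(\delta-\kappa/2)t_j}.
\]
Both tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fourier}]
Recall that if characteristic functions converge in $L^2_{\rm loc}$ to a characteristic function, then the measures converge weakly, and so the convergence is locally uniform.

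(i) By \eqref{Ub}, every subsequence of $U(t_j,xr_j)$ has a further subsequence converging locally uniformly in $x\in(0,\infty)$ to a positive continuous function $U_\infty$, with $U_\infty(1)=1$. For fixed $x$, Lemma \ref{grad} gives
\[
\limsup_j\frac DU(t_j,xr_j)\le\eta_1+K(\lambda(\beta)-\beta\mu).
\]
Let $\beta\to\alpha$ and then $\eta_1\to0$. By Fatou's lemma and continuity, $U_\infty(\si x)=\si^\alpha U_\infty(x)$ for all $x>0$ and all $\theta>0$ in the support of $db$. The multiplicative periods of $x^{-\alpha}U_\infty(x)$ thus form an uncountable closed subgroup of $(0,\infty)$, which must be the whole group. Hence $U_\infty(x)=x^\alpha$.

It follows that $\Psi(t_j,r_j\xi)\to\Phi_\alpha(\xi)$. By \eqref{Ub}, $U(t_j,r_j|\xi|)$ is bounded on balls uniformly in $j$. Lemma \ref{approx} applies for every $\eta$, and gives $\varphi(t_j,r_j\cdot)\to\Phi_\alpha$ in $L^2_{\rm loc}$.

(ii) Let $\varepsilon_0$ be the $\varepsilon$ of Lemma \ref{approx} for $\eta=1$. By \eqref{Ub}, $U(t_j,r_j|\xi|)\to0$ uniformly on balls, so $\varphi(t_j,r_j\cdot)\to1$ in $L^2_{\rm loc}$.
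\end{proof}

\subsection{Proof of Theorem \ref{main}}
We first locate $r(t)$ on the exponential scale.

\begin{lemm}\label{front}
We have $\liminf_{t\to\infty}t^{-1}\log r(t)=-\mu$. If \eqref{tail} holds, the limit exists. If \eqref{tail} fails, there is a sequence $t_j\to\infty$ such that $U(t_j,e^{-(\mu-\varepsilon)t_j})\to0$ for all small $\varepsilon>0$.
\end{lemm}

\begin{proof}
From $1=U(t,r(t))\le\Theta(t,r(t))$ and $\beta\to\alpha$, the lower limit is at least $-\mu$.

Put $Y=Y^\alpha$, $g=g_\alpha$ and $\ell=-\lambda'(\alpha)>0$. By \eqref{lap}, $\EE Y_t=\ell t$, and $Y_1$ has a finite exponential moment. By \eqref{Ub}, $\log g$ is a Lipschitz function of $\log x$, with constant $C_0+2$. For $\mu'>-\ell$ and $x=e^{-(\mu'+\ell)t}$, formula \eqref{rep} reads
\begin{equation}\label{rep2}
U(t,e^{-\mu't})=e^{\alpha(\mu-\mu')t}\,\EE g(xe^{\ell t-Y_t}).
\end{equation}
By Jensen's inequality,
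\[
\log\EE g(xe^{\ell t-Y_t})\ge\log g(x)-(C_0+2)\EE|Y_t-\ell t|\ge\log g(x)-C\sqrt t .
\]
By Lemma \ref{class}, $\log g(x)=o(t)$ along some sequence $t\to\infty$, and for all $t\to\infty$ if \eqref{tail} holds. If $\mu'<\mu$, then \eqref{rep2} exceeds $1$ at all such large times, so that $r(t)\le e^{-\mu't}$. Letting $\mu'\to\mu$ proves the first two assertions.

If \eqref{tail} fails, Lemma \ref{class} gives $\delta>0$ and $t_j\to\infty$ such that $g(x_j)\le e^{-2\delta t_j}$ for $x_j=e^{-(\mu+\ell)t_j}$. We use \eqref{rep2} with $\mu'=\mu$ and $t=t_j$. On the event $|Y_t-\ell t|\le\delta t/(C_0+2)$, the integrand is at most $e^{-\delta t}$. By Chernoff's bound, the complement has probability at most $2e^{-2\delta't}$ for some $\delta'>0$. There we use $g(x)\le C_\beta x^{\beta-\alpha}$, the Cauchy--Schwarz inequality and \eqref{lap}. The contribution of the complement is at most
\[
C_\beta\exp\Big\{(\alpha-\beta)\mu t+\tfrac12(\lambda(2\beta-\alpha)-\lambda(\alpha))t-\delta't\Big\},
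\]
which is exponentially small when $\beta$ is close to $\alpha$. Thus $U(t_j,e^{-\mu t_j})$ decays exponentially. Finally, \eqref{Ub} gives $U(t,e^{-(\mu-\varepsilon)t})\le e^{C_0\varepsilon t}U(t,e^{-\mu t})$.
\end{proof}

The next lemma shows that a solution which keeps the shape $M_\alpha$ must spread at least at the rate $\mu$.

\begin{lemm}\label{speed}
If $|\varphi(t,\rho(t)\xi)|\to\Phi_\alpha(\xi)$ locally uniformly as $t\to\infty$, then
\[
\limsup_{t\to\infty}t^{-1}\log\rho(t)\le-\mu .
\]
\end{lemm}

\begin{proof}
Let $\chi(\xi)=e^{-|\xi|^2}$ and
\[
I(t,r)=\int|\varphi(t,r\xi)|^2\chi\,d\xi=\pi^{3/2}\iint e^{-r^2|v-v_*|^2/4}dF_t(v)dF_t(v_*).
\]
Define $I_\infty(r)$ in the same way from $\Phi_\alpha$. The function $I$ is $C^1$, by \eqref{env} and \eqref{rem}, and $I_\infty'<0$. By assumption, the law of $\rho(t)(v-v_*)$ under $F_t\otimes F_t$ converges weakly. So $I(t,x\rho(t))\to I_\infty(x)$, together with the $x$-derivative, locally uniformly in $x>0$.

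Hence, for large $t$, the equation $I(t,\tilde\rho(t))=I_\infty(1)$ defines a $C^1$ function with $\tilde\rho/\rho\to1$. At the point $(t,\tilde\rho(t))$ we have
\begin{equation}\label{impl}
\tilde\rho'/\tilde\rho=\partial_tI/|r\partial_rI|,\qquad r\partial_rI\to I_\infty'(1).
\end{equation}
Put $f(\xi)=\varphi(t,\tilde\rho(t)\xi)$. Then $|f|\to\Phi_\alpha$, and $\partial_tI=2\re\int\bar f\,\hQ(f)\chi\,d\xi$.

For $\theta>\theta_n$ we use $\re\bar f(f^+f^--f)\le|f||f^+||f^-|-|f|^2$ and dominated convergence. For $\theta\le\theta_n$ we use $2\re\bar f(f^+f^--f)\le|f^+|^2-|f|^2$. For fixed $\theta$, the azimuthal mean of the last expression, integrated against $\chi$, equals
\[
\int|f(\xi)|^2\{\co^{-3}\chi(\xi/\co)-\chi(\xi)\}\,d\xi\le C\si^2 .
\]
Therefore
\[
\limsup_{t\to\infty}\partial_tI\le2\int\Phi_\alpha\hQ_n(\Phi_\alpha)\chi\,d\xi+C\int_{\theta\le\theta_n}\si^2db .
\]
As $n\to\infty$, the right side tends to $2\mu\int\Phi_\alpha\,(\xi\cdot\nabla\Phi_\alpha)\,\chi\,d\xi=\mu I_\infty'(1)$. By \eqref{impl}, $\limsup\tilde\rho'/\tilde\rho\le-\mu$, and the lemma follows.
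\end{proof}

We can now conclude. By Lemma \ref{front}, $t^{-1}\log r(t)\to-\mu$ along some sequence, and along all sequences if (c) holds. Theorem \ref{fourier}(i) then gives the first assertion of Theorem \ref{main}, the implication (c)$\Rightarrow$(b), and the behavior of $r(t)$. Clearly (b) implies (a).

Assume (a). By the first assertion and the convergence of types theorem, the limit is $M_\alpha$ up to a dilation and a translation. After multiplying $\rho(t)$ by a constant, the hypothesis of Lemma \ref{speed} holds.

Suppose that (c) fails. Take $t_j$ and a small $\varepsilon\le\varepsilon_0$ as in Lemma \ref{front}, and put $r_j=e^{-(\mu-\varepsilon)t_j}$. By Theorem \ref{fourier}(ii), $\varphi(t_j,r_j\xi)\to1$ locally uniformly. By Lemma \ref{speed}, $\rho(t_j)\le r_j$ for large $j$. Hence $\varphi(t_j,\rho(t_j)\xi)\to1$, which contradicts $\Phi_\alpha\not\equiv1$. So (a) implies (c), and Theorem \ref{main} is proved. \qed

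\subsection{Proof of Corollary \ref{strong}}
Let $t$ be large and $\tau\in[t-1,t]$. We first claim that
\begin{equation}\label{ratio}
r(\tau)\le Cr(t).
\end{equation}
Take the parameters of Lemma \ref{approx} with $\eta=1$. Since $r(\tau)=e^{-\mu\tau+o(\tau)}$, estimates \eqref{target} and \eqref{Db} show that, at $r=r(\tau)$ and for times in $[\tau,t]$,
\[
\partial_tU\le\lambda(\alpha)U+D\le C(U+1).
\]
Hence $U(t,r(\tau))\le C$. If $r(\tau)\ge xr(t)$, then $U(t,xr(t))\le C_0C$ by \eqref{Ub}. For a fixed large $x$ this contradicts $U(t,xr(t))\to x^\alpha$, and \eqref{ratio} follows.

By Theorem \ref{main}, $1-|\varphi(\tau,\xi)|$ is bounded below by a positive constant on $r(\tau)/2\le|\xi|\le r(\tau)$. By \eqref{ratio} and the lower bound on $b$, there are $c_1,R_0>0$, independent of $t$, such that
\begin{equation}\label{coer}
\int(1-|\varphi(\tau,\xi^-)|)\,db_n\ge c_1\big(|\xi|/r(t)\big)^{2\nu},\qquad|\xi|\ge R_0r(t).
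\end{equation}
Here $\xi$ ranges over any fixed ball, and $n$ is large depending on the ball and on $t$. Indeed, it is enough to integrate over the angles with $r(\tau)/2\le\si|\xi|\le r(\tau)$.

On this ball, \eqref{rem} shows that $|\varphi|$ is a subsolution, in Duhamel form, of the linear equation
\begin{equation}\label{damp}
\partial_\tau h+\gamma_nh=\int h(\xi^+)\,|\varphi(\tau,\xi^-)|\,db_n+\epsilon_n,
\end{equation}
where the constants $\epsilon_n$ tend to $0$ for fixed $t$. For $N\ge1$ and $R\ge R_0$, let
\[
B(\tau,\xi)=\min\Big\{1,\big(Rr(t)/|\xi|\big)^{N(\tau-t+1)}\Big\}.
\]
Then $B^+\le\co^{-N}B$. If $x=|\xi|/r(t)>R$, then \eqref{coer} gives
\[
\int B^+|\varphi^-|\,db_n-\gamma_nB\le B\Big\{\int(\co^{-N}-1)\,db-c_1x^{2\nu}\Big\}\le-NB\log\frac xR=\partial_\tau B,
\]
provided that $R=R(N)$ is large. If $x\le R$, the left side is nonpositive and $\partial_\tau B=0$. Thus $B+\epsilon_n(\tau-t+1)$ is a supersolution of \eqref{damp}, equal to $1$ at $\tau=t-1$.

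Comparing, and letting $n\to\infty$, we obtain
\[
|\varphi(t,r(t)\xi)|\le\min\{1,(R(N)/|\xi|)^N\}
\]
for all large $t$ and all $\xi$. By dominated convergence, the densities converge in every $H^m$, and hence uniformly. Scheff\'e's lemma gives the convergence in $L^1$. \qed

\end{document}
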